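# Sharp spectral limits on the Lempel-Ziv complexity of linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Nagarajan, Szczepanski and Wajnryb showed by simulation that two linear processes with the same auto-correlation function can differ in Lempel-Ziv complexity, and that surrogate tests can mistake this difference for nonlinearity. We study how large the difference can be, for arbitrary spectra and arbitrary finite-variance innovations, and establish four results. (1) After partitioning about the median, every linear process has limiting complexity at most $C(w^2\log(2/w))^{1/3}$, where $w$ is the weak $L^1$ norm of the square root of its normalized spectrum. (2) This ceiling is sharp up to the constant. For the spectrum of the $L$-point moving average, the largest complexity has exact order $(\log L/L)^{1/3}$, whereas the Gaussian value is $O(L^{-1/2}\log L)$. (3) There is no positive floor. Two linear processes can share any given spectrum, and also their amplitude distribution, while one has nearly the Gaussian complexity and the other nearly zero. (4) For the spectrum of any summable filter, some linear process is rejected with probability tending to one by FT surrogates, AAFT surrogates, and IAAFT surrogates with a prescribed iteration limit.

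## 1. Introduction

Lempel-Ziv (LZ) complexity [1] is a standard index of irregularity in physiological recordings. It is often compared with the complexity of surrogates that share the spectrum of the data [2, 3]. Nagarajan, Szczepanski and Wajnryb [4], following [5], examined this practice on one second-order auto-regressive filter. Replacing Gaussian innovations by log-normal ones lowered the complexity without changing the auto-correlation, and three common surrogate algorithms then rejected a linear process.

Later numerical studies related LZ complexity to bandwidth [6] and to the lag-one auto-correlation [7], and separated its spectral and phase contributions [8]. Existing theory addresses neighbouring questions. Bickel and Bühlmann [9] showed that linear processes have a very large closure, which obstructs tests of linearity. Their finite-dimensional approximations do not determine entropy rates. Under fine quantization, the Gaussian process has the largest entropy rate to leading order among processes with a given spectrum [10], and its rate can be computed numerically [11]. Tamir [12] bounded the entropy rate of an integer-valued process. His spectral bound uses the spectrum of the already quantized sequence and never falls below about $0.25$ bit. We know of no earlier bound that controls the one-bit complexity of all linear processes through the spectrum of the signal itself.

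In this letter we prove such a bound and show that it is sharp. The extremal example shows that Gaussian maximality fails by an unbounded factor under one-bit quantization. We then prove versions of both observations of [4] for general spectra.

## 2. Methods

Logarithms are to base 2, $h_2$ is the binary entropy function, and $c,C$ are positive absolute constants that may change from line to line. Integrals over frequency, and the measure $|\cdot|$ of a set of frequencies, are normalized so that $[-\pi,\pi]$ has mass one.

*2.1 Linear processes*

A *linear process* is

$$X_t=\sum_{j\in\mathbb Z}\psi_j\epsilon_{t-j},\qquad \sum_j\psi_j^2=1,$$

with i.i.d. innovations $\epsilon_t$ of mean zero and variance one. Its spectrum is $f(\omega)=|\psi(e^{-i\omega})|^2$, where $\psi(z)=\sum_j\psi_jz^j$. Causality and invertibility are not required.

We assume throughout that $X_0$ has a continuous distribution, so that the median partition is balanced. This holds if the innovations have a continuous distribution. By Lévy's theorem on series of independent variables [13], it also holds whenever infinitely many $\psi_j$ are nonzero.

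We measure the spread of the spectrum by

$$w=\sup_{u>0}\,u\,|\{\sqrt f>u\}|,\qquad m=\int\sqrt f .$$

Then $0<w\le m\le1$, and

$$\int\min(f,u^2)=\int_0^u2x\,|\{\sqrt f>x\}|\,dx\le2wu. \tag{1}$$

A filter $A$ is *all-pass* if $|A|=1$ on the unit circle. Such filters preserve the spectrum but can change the law of a non-Gaussian process [14].

**Lemma 1.** *For every filter $\theta$ and every $\beta>0$ there is a causal, summable all-pass filter $A$ such that $\theta A$ has infinitely many nonzero coefficients, all of modulus below $\beta$.*

*Proof.* The coefficients $a_i$ of the all-pass filter $a(z)=(z-\frac12)/(1-\frac z2)$ satisfy $\max|a_i|=3/4$ and $\sum|a_i|=2$. The $j$th coefficient of $\theta(z)a(z^n)$ is $\sum_ia_i\theta_{j-in}$. At most one index $j-in$ lies in $(-n/2,n/2)$, so for large $n$ all these coefficients have modulus at most $0.8\max|\theta_j|$. Repeat this step. If the final filter is finite, apply it once more with $n$ exceeding the filter's length. ∎

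*2.2 Lempel-Ziv complexity*

The algorithm of [1] cuts a binary string of length $N$ into phrases. Each phrase is the shortest block that cannot be copied from an earlier starting position, except that the last may be incomplete. If there are $c_N$ phrases, the normalized complexity is $\gamma_N=c_N\log N/N$. A real signal is first partitioned about its sample median.

Let $\mu$ be a median of $X_0$ and put $s_t=\mathbf 1\{X_t>\mu\}$. Write $h(\cdot)$ for the entropy rate, and define $\Gamma(X)=h(s)$. The next lemma is Ziv's theorem [15], adapted to a threshold estimated from the data.

**Lemma 2.** *(a) At most $2^{aN+o(N)}$ binary strings of length $N$ have $\gamma_N\le a$. (b) For every linear process, $\gamma_N\to\Gamma(X)$ almost surely.*

*Proof.* (a) A string is determined by its phrase boundaries, together with a copy position and a last symbol for each phrase. This gives at most $\sum_{k\le aN/\log N}\binom Nk(2N)^k=2^{aN+o(N)}$ strings.

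(b) By ergodicity and continuity of the distribution, the sample partition $b$ differs from $s_1,\dots,s_N$ in $o(N)$ places. Its phrases are distinct, except possibly the last. Ziv's inequality [16, §13.5] therefore gives $c_N\log c_N\le-\log Q(b)+o(N)$ for any fixed finite-order Markov law $Q$ with positive transition probabilities. Changing $o(N)$ symbols changes $\log Q$ by $o(N)$. The ergodic limit of $-N^{-1}\log Q(s_1,\dots,s_N)$ can be made arbitrarily close to $h(s)$ by the choice of $Q$. Hence $\limsup\gamma_N\le h(s)$.

For $a<h(s)$, take a small $\beta>0$ with $a+h_2(\beta)+\beta<h(s)$. Consider the strings that have probability at most $2^{-N(h(s)-\beta)}$ and lie within Hamming distance $\beta N$ of a string with $\gamma_N\le a$. By (a), their total probability is exponentially small. The Shannon-McMillan-Breiman theorem and the Borel-Cantelli lemma give $\liminf\gamma_N\ge a$. ∎

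We also need three standard properties of entropy rates.

**Lemma 3.** *(a) Jointly stationary binary processes satisfy $|h(s)-h(s')|\le h_2(\mathbb P(s_0\ne s_0'))$.*

*(b) If a finite-valued process $s$ is a stationary function of an i.i.d. sequence $\epsilon$, then $I(\epsilon_0;s)\le h(s)\le H(\epsilon_0)$. The mutual information is with the whole sequence $s$.*

*(c) If linear processes $X^{(n)}$ have stationary couplings with a linear process $X$ such that $\mathbb E(X_0^{(n)}-X_0)^2\to0$, then $\Gamma(X^{(n)})\to\Gamma(X)$.*

*Proof.* Part (a) follows by encoding the positions of disagreement. The upper bound in (b) holds because entropy cannot increase under a stationary coding. For the lower bound, independence gives

$$H(s_{1-k},\dots,s_{N+k})\ge\sum_{j=1}^NI(\epsilon_j;s_{j-k},\dots,s_{j+k}).$$

Divide by $N$ and let $N$, then $k$, tend to infinity. In (c), continuity of the law of $X_0$ implies that the two median partitions disagree with probability tending to zero, so (a) applies. ∎

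We write $\Gamma_G(f)$ for the complexity of the Gaussian process with spectrum $f$, and $\Gamma_{\max}(f)$ for the supremum over all linear processes with that spectrum.

*2.3 Surrogate testing*

We consider the three algorithms used in [4].

- **FT** [2] keeps the Fourier amplitudes of the data and draws independent uniform phases.
- **AAFT** [2] arranges a Gaussian sample in the rank order of the data and applies FT to it. It then arranges the data in the rank order of the result.
- **IAAFT** [3] starts from a random permutation of the data. It alternately imposes the Fourier amplitudes of the data and, by rank ordering, their values. We allow any stopping rule with at most $K$ rounds, where $K$ is fixed.

## 3. Results

*3.1 The spectrum imposes a ceiling*

**Theorem 1.** *Every linear process satisfies*

$$\Gamma(X)\le C\big(w^2\log(2/w)\big)^{1/3}.$$

We approximate the signal by a vector with few degrees of freedom, namely the largest innovations and the strongest spectral components. Following Cover [17], we count the patterns that this approximation can produce. We then show that the signal is seldom close enough to the threshold for the remainder to matter.

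*Proof.* Since $\Gamma\le1$, we may assume that $w$ is below a small absolute constant. By Lemma 3(c), we may add a small Gaussian component to the innovations and assume that they have a positive density.

Let $\eta=(w/\log(1/w))^{2/3}$. Let $\nu$ be the median of $\epsilon_0$, and choose $a>0$ with $\mathbb P(|\epsilon_0-\nu|>a)=\eta$. Write $\epsilon_t-\nu=\epsilon_t'+\epsilon_t''$, where $\epsilon_t'$ is $\epsilon_t-\nu$ clipped to $[-a,a]$. Put

$$v^2=\mathbb E(\epsilon_0')^2,\qquad \delta=64w/\sqrt\eta,\qquad \lambda=\delta v .$$

Since $v^2\ge\eta a^2$, we have $\lambda\ge64wa$.

**Step 1: the signal is seldom near the threshold.** Split $\psi=\psi^++\psi^-$ in frequency, according as $\sqrt f>1/(32w)$ or not. Since $\int f=1$, all coefficients of $\psi^+$ have modulus at most $32w$. By (1), $\sum_j(\psi^-_j)^2\le1/16$. If $|\psi_j|>64w$ then $|\psi_j|\le2|\psi_j^-|$, so these indices contribute at most $1/4$ to $\sum\psi_j^2$. As $w$ is small, there are disjoint finite sets $J_1,J_2$ with

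$$|\psi_j|\le64w\quad(j\in J_i),\qquad \sum_{j\in J_i}\psi_j^2\ge\tfrac14 .$$

Esseen's inequality [18] states that independent variables $Y_j$, with symmetrizations $\tilde Y_j$, satisfy

$$\sup_x\mathbb P\Big(\sum_jY_j\in[x,x+\lambda]\Big)\le C\lambda\Big(\sum_j\mathbb E\min(\tilde Y_j^2,\lambda^2)\Big)^{-1/2}.$$

Take $Y_j=\psi_j\epsilon_{t-j}$ for $j\in J_i$. We have $|\psi_j|a\le\lambda$ and $\mathbb P(|\tilde\epsilon|>x)\ge\frac12\mathbb P(|\epsilon-\nu|>x)$. Therefore $\mathbb E\min(\tilde Y_j^2,\lambda^2)\ge\psi_j^2v^2/2$, and the right side is at most $C\delta$.

Put $y_t=|X_t-\mu|/\lambda$. Summing over intervals of length $\lambda$ gives

$$\mathbb E\big[(1+y_t)^{-3/2}\,\big|\,\epsilon_k,\ k\notin t-J_i\big]\le C\delta,\qquad i=1,2. \tag{2}$$

Now let $R=\sum_k\phi_k(\epsilon_k)$ be any square-integrable sum of centred functions of single innovations. Write $R=R'+R''$, where $R'$ contains the terms with $k\in t-J_1$. Then $R'$ does not involve the indices $t-J_2$, and $R''$ does not involve $t-J_1$. Applying (2) to each part, and using $\mathbb ER^2=\mathbb ER'^2+\mathbb ER''^2$, we obtain

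$$\mathbb E\,\frac{(1+|R|/\lambda)^2}{(1+y_t)^{3/2}}\le C\delta\Big(1+\frac{\mathbb ER^2}{\lambda^2}\Big). \tag{3}$$

**Step 2: an approximation with few patterns.** For $1\le t\le N$ let $Z_t=\sum_k\psi_{t-k}(\epsilon_k'-\mathbb E\epsilon_k')$. The covariance matrix of $Z$ is $\operatorname{Var}(\epsilon_0')\le v^2$ times the Toeplitz matrix of $f$. By Szegő's theorem for integrable symbols [19], the eigenvalues $e_i$ of the latter satisfy

$$N^{-1}\sum_i\min(e_i,u^2)\to\int\min(f,u^2).$$

Take $u=w/\eta$ and use (1). For large $N$, at most $3\eta N$ eigenvalues exceed $u^2$, and the others sum to at most $3Nw^2/\eta$. Let $\Pi$ project onto the eigenvectors with $e_i>u^2$, and set

$$V_t=(\Pi Z)_t+\sum_{k=1}^N\psi_{t-k}(\epsilon_k''-\mathbb E\epsilon_k''),\qquad R_t=X_t-V_t .$$

Each $R_t$ has the form required in (3). It is the sum of $(Z-\Pi Z)_t$ and the contribution of the centred $\epsilon_k''$ with $k\notin[1,N]$. The mean square of that contribution, averaged over $t$, tends to zero because $\psi\in\ell^2$. Hence, for large $N$,

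$$\frac1N\sum_{t=1}^N\mathbb ER_t^2\le\frac{6v^2w^2}{\eta}+o(1)\le\lambda^2. \tag{4}$$

Let $n=\lceil1/\eta\rceil$, and let $D_t$ record which of the inequalities $V_t>\mu+i\lambda$, for integers $|i|\le n$, hold. Put $S=\{k\in[1,N]:\epsilon_k''\ne0\}$. Given $S$, the vector $V$ lies in a fixed affine space of dimension at most $d=|S|+3\eta N$. On such a space, $M=(2n+1)N$ affine inequalities produce at most $\sum_{i\le d}\binom Mi\le(eM/d)^d$ patterns. We have $H(S)=Nh_2(\eta)$ and $\mathbb Ed=4\eta N$. Concavity of $d\log(eM/d)$ now gives

$$H(D_1,\dots,D_N)\le CN\eta\log(1/\eta). \tag{5}$$

**Step 3: correcting the approximation.** Put $z_t=|V_t-\mu|/\lambda$ and $r_t=|R_t|/\lambda$. The record $D_t$ determines the guess $\mathbf 1\{V_t>\mu\}$ for $s_t$. It also determines an integer $k_t\in[0,n]$ with $\min(n,z_t-1)\le k_t\le z_t$. Assign probability $\pi_t=\frac12(1+k_t)^{-3/2}$ to the guess being wrong. Entropy is bounded by cross-entropy, and $-\log(1-\pi_t)\le2\pi_t$, so

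$$H(s_t\mid D_t)\le\mathbb E\big[\mathbf 1_{\{\text{wrong}\}}\log(1/\pi_t)+2\pi_t\big].$$

If the guess is wrong, then $\mu$ lies between $X_t$ and $V_t$, so $y_t,z_t\le r_t$. In that case

$$\log(1/\pi_t)\le C(1+r_t)^{1/2}\le C(1+r_t)^2(1+y_t)^{-3/2}.$$

In all cases $1+y_t\le(1+z_t)(1+r_t)$, which gives

$$2\pi_t\le C(1+r_t)^2(1+y_t)^{-3/2}+n^{-3/2}.$$

By (3) and (4), $\sum_tH(s_t\mid D_t)\le CN(\delta+\eta)$. Adding (5), we find

$$h(s)\le C\big(\eta\log(1/\eta)+w/\sqrt\eta\big).$$

For our choice of $\eta$, both terms have order $w^{2/3}\log^{1/3}(1/w)$. ∎

*3.2 The ceiling is sharp*

Let $B(z)=1+z+\dots+z^{L-1}$. The $L$-point moving average has spectrum $f_L(\omega)=|B(e^{-i\omega})|^2/L$. We have $\sqrt{f_L}\le\pi/(\sqrt L|\omega|)$ on $[-\pi,\pi]$, and $\sqrt{f_L}\ge2\sqrt L/\pi$ for $|\omega|\le\pi/L$. It follows that $(2/\pi)L^{-1/2}\le w(f_L)\le L^{-1/2}$.

**Theorem 2.** *For all sufficiently large $L$,*

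$$c\Big(\frac{\log L}L\Big)^{1/3}\le\Gamma_{\max}(f_L)\le C\Big(\frac{\log L}L\Big)^{1/3},\qquad\text{whereas}\qquad\Gamma_G(f_L)\le\frac{C\log L}{\sqrt L}.$$

*The lower bound is achieved by a causal ARMA process with three-valued innovations. In particular, Theorem 1 is sharp up to the constant.*

A moving sum of sparse pulses is often exactly zero. We use a weak all-pass perturbation to make the signs at those times encode the positions of the pulses.

*Proof.* The upper bound on $\Gamma_{\max}$ is Theorem 1. The Gaussian process changes sign in one step with probability $\pi^{-1}\arccos(1-1/L)\le C/\sqrt L$. Its entropy rate is at most $h_2$ of this probability. It remains to prove the lower bound, for which we may ignore the scale of $X$.

**Step 1: construction.** Let $p=(L\log^2L)^{-1/3}$. Let $\epsilon_t=\pm1$ with probability $p/2$ each, and $\epsilon_t=0$ otherwise. Put $S_t=\epsilon_t+\dots+\epsilon_{t-L+1}$. By Fourier inversion,

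$$q:=\mathbb P(S_0=0)=\int(1-p+p\cos\omega)^L\asymp(pL)^{-1/2}=p\log L .$$

The same formula shows that every atom of a sum of $L-1$ innovations has mass at most $Cq$.

Let $T=\lfloor1/p\rfloor$. Take an integer $U\ge T$, to be fixed below, and put $M=4(U+1)L$. For signs $\sigma_0,\dots,\sigma_U\in\{\pm1\}$ and small $\tau>0$, define

$$Q(z)=(1-z)\sum_{k=0}^U\sigma_k8^{-k}z^{kL},\qquad A(z)=\frac{z^M+\tau Q(z)}{1+\tau z^MQ(1/z)} .$$

The numerator and denominator of $A$ have equal modulus on the unit circle. For small $\tau$, the zeros of the numerator lie inside the circle and those of the nonconstant denominator lie outside it. Thus $BA$ is a stable causal ARMA filter with infinitely many nonzero coefficients, and its normalized spectrum is $f_L$. Let $X$ be its output. By symmetry, its median is zero.

In the $\ell^1$ norm of the coefficients, $A=z^M+\tau\,(Q(z)-z^{2M}Q(1/z))+O(\tau^2)$. Since $(1-z)B(z)=1-z^L$, this gives

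$$X_t=S_{t-M}+\tau\sum_{k=0}^U\sigma_k8^{-k}G_{t,k}+O(\tau^2),$$

where

$$G_{t,k}=\Delta_{t-kL}+\Delta_{t-2M+1+kL},\qquad \Delta_t=\epsilon_t-\epsilon_{t-L}.$$

The remainder is bounded uniformly over all innovation sequences.

For fixed $t$, the $G_{t,k}$ with even $k$ are independent, and each is nonzero with probability at least $p(1-p)^3$. Fix $U$ so large that all $G_{t,k}$ vanish with probability at most $p^2$. When they do not all vanish, let $k(t)$ be the first $k$ with $G_{t,k}\neq0$. The $G_{t,k}$ are integers of modulus at most 4, so this term outweighs all later ones by at least $\frac37 8^{-U}$. We may therefore fix $\tau$ so small that, for every choice of signs,

$$S_{t-M}=0\quad\Longrightarrow\quad\operatorname{sign}X_t=\sigma_{k(t)}\operatorname{sign}G_{t,k(t)} \tag{6}$$

whenever $k(t)$ is defined.

**Step 2: a detector for a pulse at time zero.** Let $Z_t=\mathbf 1\{S_{t-M}=0\}$ and $J=\{1\le j\le T:Z_{jL}=1\}$. The variables $Z_L,\dots,Z_{TL}$ depend on disjoint blocks of innovations with indices in $(-M,-3M/4)$. Neither $\epsilon_0$ nor any $G_{jL,k}$ with $1\le j\le T$ involves these indices. Hence $J$ is independent of these variables, and $|J|$ is binomial with mean $Tq\asymp\log L$. Define the event

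$$F=\{\,|J|\ge Tq/2,\ \text{ and }\operatorname{sign}X_{jL}=-\sigma_{j-1}\text{ for all }j\in J\,\}.$$

It is determined by $(s,Z)$.

Suppose that $\epsilon_0=1$, and that the $3T$ innovations at the times $iL$ $(1\le i\le T)$ and $1-2M+iL$ $(0\le i<2T)$ vanish. Then $k(jL)=j-1$ and $G_{jL,j-1}=-1$ for all $1\le j\le T$. By (6) and Chebyshev's inequality for $|J|$,

$$\mathbb P(F\mid\epsilon_0=1)\ge\tfrac12(1-p)^{3T}\ge1/128 \tag{7}$$

for large $L$ and every choice of signs.

Next choose the signs independently and uniformly at random. Let $E$ be the event that, for some $j\in J$, either $k(jL)$ is undefined or $G_{jL,j-1}\ne0$. Then $\mathbb P(E)\le Tq(p^2+4p)\le5q$.

Fix innovations outside $E$. By (6), the event $F$ requires one equation $\sigma_{j-1}=\pm\sigma_{k(jL)}$ for each $j\in J$. The indices and the sign $\pm$ in this equation depend only on the innovations, and $k(jL)\ne j-1$. These equations form a graph without loops that has at least $|J|$ non-isolated vertices. A spanning forest has at least $|J|/2$ edges, so all the equations hold with probability at most $2^{-|J|/2}$. Consequently some fixed choice of signs satisfies

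$$\mathbb P(F)\le5q+2^{-Tq/4}\le L^{-c}. \tag{8}$$

**Step 3: the entropy rate.** The information $I(\epsilon_0;s,Z)$ is at least $p/2$ times the relative entropy of the law of $(s,Z)$ given $\epsilon_0=1$ with respect to its unconditional law. Restricting both laws to $F$ and its complement, and using Lemma 3(b), (7) and (8), we get

$$h(s,Z)\ge\frac p2\Big(\mathbb P(F\mid\epsilon_0=1)\log\frac1{\mathbb P(F)}-1\Big)\ge cp\log L .$$

For $Z$ to change in one step, the innovation entering or leaving the sum must be nonzero. Independently of this, the other $L-1$ innovations must sum to $-1$, $0$ or $1$. Hence $h(Z)\le h_2(Cpq)=o(p)$, and

$$h(s)\ge h(s,Z)-h(Z)\ge cp\log L=c(\log L/L)^{1/3}.\qquad∎$$

*3.3 Spectrum and amplitude distribution impose no floor*

Let $W_2$ denote the quadratic Wasserstein distance.

**Theorem 3.** *Let $f$ be any normalized spectrum.*

*(a) For every $\beta>0$ there are linear processes $X$ and $Y$ with spectrum $f$ and exactly the same amplitude distribution, such that*

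$$\Gamma(X)<\beta,\qquad|\Gamma(Y)-\Gamma_G(f)|<\beta,\qquad W_2(X_0,\mathcal N(0,1))<\beta.$$

*If $f$ comes from a causal or summable filter, their filters can be chosen with the same property.*

*(b) The complexities of linear processes with spectrum $f$ form an interval with left endpoint $0$. It contains $\Gamma_G(f)$, and $\Gamma_G(f)\ge m^2/(\pi\ln2)$.*

*Proof.* (a) Let $\theta$ be a filter with spectrum $f$, and let $\psi=\theta A$ be given by Lemma 1. Let $\xi_{t,j}$ be independent Bernoulli$(p)$ variables, standardized to mean zero and variance one. Define

$$\epsilon_t=\sum_j\theta_j\xi_{t,j},\quad u_t=\sum_j\psi_j\xi_{t,j},\quad X_t=\sum_i\psi_i\epsilon_{t-i},\quad Y_t=\sum_i\theta_iu_{t-i}.$$

Both processes are linear with spectrum $f$. Both $X_0$ and $Y_0$ have the continuous law of $\sum_{i,j}\psi_i\theta_j\xi_{i,j}$.

Fix $p$ and let $\max|\psi_j|\to0$. By Lindeberg's theorem, $X_0$ and $u_0$ converge in law to $\mathcal N(0,1)$. They also converge in $W_2$, since their variances equal one. Couple each $u_t$ optimally with a Gaussian variable, independently over $t$. Lemma 3(c) then gives $\Gamma(Y)\to\Gamma_G(f)$.

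Let $X'$ be obtained from $X$ by keeping only the terms $|j|\le n$ in $\epsilon_t$. Then $\mathbb E(X_0-X_0')^2=\rho^2$, where $\rho^2=\sum_{|j|>n}\theta_j^2$. By Lemma 3(b), the process $\mathbf 1\{X_t'>\mu\}$ has entropy rate at most $(2n+1)h_2(p)$. It disagrees with $s_t$ with probability at most

$$\mathbb P(|X_0-X_0'|>\rho^{2/3})+\mathbb P(|X_0-\mu|\le\rho^{2/3})\le2\rho^{2/3}+o(1).$$

For small $\rho$, Lemma 3(a) yields $\Gamma(X)\le(2n+1)h_2(p)+h_2(2\rho^{2/3})+o(1)$. Choose $n$ large, then $p$ small, then $\max|\psi_j|$ small.

(b) Given a linear process, replace its innovations by $\epsilon_t\cos\alpha+g_t\sin\alpha$, where the $g_t$ are independent standard Gaussians and $0\le\alpha\le\pi/2$. By Lemma 3(c), the complexity moves continuously to $\Gamma_G(f)$. The attainable set is therefore an interval, and its left endpoint is $0$ by (a).

Finally, generate the Gaussian process with the transfer function $\sqrt f$. Its central coefficient is $m$, so $g_0$ and $\operatorname{sign}X_0$ have correlation $m\sqrt{2/\pi}$. Lemma 3(b) and the Gaussian rate-distortion bound [16] give

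$$\Gamma_G(f)\ge I(g_0;s_0)\ge-\tfrac12\log(1-2m^2/\pi)\ge m^2/(\pi\ln2).\qquad∎$$

Since $w\le m$, Theorems 1 and 3 combine into a comparison valid for every linear process:

$$\Gamma(X)\le C\big(\Gamma_G\log(2/\Gamma_G)\big)^{1/3},\qquad \Gamma_G=\Gamma_G(f). \tag{9}$$

*3.4 All three surrogate algorithms reject a linear process*

**Theorem 4.** *Let the data come from a linear process with a summable filter and spectrum $f$, and let $\beta>0$. With probability tending to one, an FT surrogate satisfies*

$$\gamma_N\ge\frac{m^2}{4\ln2}-\beta .$$

*There is $\kappa=\kappa(f,K,\beta)>0$ such that the same holds for AAFT and IAAFT surrogates whenever $W_2(X_0,\mathcal N(0,1))\le\kappa$.*

*Proof.* Write $\langle x,y\rangle=N^{-1}\sum_tx_ty_t$ and $\|x\|^2=\langle x,x\rangle$. Here $o(1)$ denotes convergence in probability. Let $R_k=|\hat x_k|$ be the amplitudes of the data $x$ under the unitary Fourier transform.

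At two distinct fixed frequencies in $(0,\pi)$, the periodogram ordinates are asymptotically independent exponentials with means given by $f$ [20, §10.3]. Integrate over pairs of frequencies and use $\|x\|\to1$. This shows that the empirical law of the $R_k$ converges in $W_2$, in probability, to that of $\sqrt{f(\omega)\mathcal E}$, where $\omega$ is uniform and $\mathcal E$ is an independent unit exponential. Therefore

$$N^{-1}\sum_kR_k\to\tfrac{\sqrt\pi}2m,\qquad N^{-1}\max_kR_k^2\to0.$$

Moreover, any set of at most $\alpha N$ frequencies contributes at most $\chi(\alpha)+o(1)$ to $\|x\|^2$. The function $\chi$ depends only on $f$ and tends to zero with $\alpha$.

Let $\varphi_k$, $0<k<N/2$, be independent uniform phases. Let $y$ and $g$ be the real vectors with Fourier coefficients $R_ke^{i\varphi_k}$ and $e^{i\varphi_k}$. The coefficients at frequencies $0$ and $\pi$ are set to zero, which changes norms by $o(1)$. Up to this change, $y$ is an FT surrogate.

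**Step 1: strings correlated with $g$ are complex.** Fix $b\in\{\pm1\}^N$. The inequality $\mathbb Ee^{u\cos\varphi}\le e^{u^2/4}$ and Parseval's identity give $\mathbb Ee^{uN\langle b,g\rangle}\le e^{u^2N/2}$. Hence $\mathbb P(\langle b,g\rangle\ge a)\le e^{-Na^2/2}$. Take a union bound using Lemma 2(a). For fixed $a>0$, with probability tending to one,

$$\text{every $b$ with }\langle b,g\rangle\ge a\text{ has }\gamma_N\ge a^2/(2\ln2)-\beta/2. \tag{10}$$

**Step 2: vectors near $y$ give such strings.** We use the two-point argument of [21]. Given $x$, the pair $(y_t,g_t)$ is a sum of independent terms that satisfy Lindeberg's condition. By Parseval's identity, each of its auto- and cross-covariances has mean square over lags at most $N^{-2}\sum_k(1+R_k^2)^2=o(1)$. The pairs at two independent uniform times are thus asymptotically independent and Gaussian.

It follows that the empirical law of $(y_t,g_t)$ converges to the bivariate normal law with unit variances and correlation $\sqrt\pi\,m/2$. Its second moments also converge, so $\langle\operatorname{sign}y,g\rangle\to m/\sqrt2$.

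Suppose now that $\|y'-y\|\le\rho+o(1)$ for a small $\rho>0$. All but a fraction $\rho^{2/3}+o(1)$ of the coordinates move by at most $\rho^{2/3}$. Since the empirical law of $y$ is asymptotically normal, the median of $y'$ is $O(\rho^{2/3})+o(1)$. The median partition $b'$ of $y'$, written with symbols $\pm1$, therefore differs from $\operatorname{sign}y$ in a fraction at most $C\rho^{2/3}+o(1)$ of places. By the Cauchy-Schwarz inequality,

$$\langle b',g\rangle\ge m/\sqrt2-C\rho^{1/3}-o(1).$$

With (10), this proves the FT statement. For AAFT and IAAFT, it suffices to couple the surrogate with $y$ so that $\rho\to0$ as $\kappa\to0$.

**Step 3: AAFT.** The rank-ordered Gaussian sample is within $\kappa+o(1)$ of $x$. Giving it the phases $\varphi_k$ produces a vector within $\kappa+o(1)$ of $y$. The last rank ordering moves this vector by the $W_2$ distance between its empirical law and that of $x$, which is at most $2\kappa+o(1)$. Thus $\rho=3\kappa$ suffices.

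**Step 4: IAAFT.** Generate the initial permutation $x^0$ by arranging the data in the rank order of an independent standard Gaussian vector $\zeta$. Take $\varphi_k=\arg\hat\zeta_k$. Then $\|x^0-\zeta\|\le\kappa+o(1)$.

Outside a fraction $2\kappa^{2/3}+o(1)$ of frequencies, we have $|\hat\zeta_k|>\kappa^{1/3}$ and $|\hat x_k^0-\hat\zeta_k|\le\kappa^{2/3}$. At these frequencies the two unit phase factors differ by at most $2\kappa^{1/3}$. Imposing the amplitudes $R_k$ on $x^0$ therefore gives a vector within $\rho_1+o(1)$ of $y$, where

$$\rho_1^2=4\kappa^{2/3}+4\chi(2\kappa^{2/3}).$$

The next rank ordering moves it by at most $\rho_1+\kappa+o(1)$. Both operations are nearest-point projections, so subsequent step lengths cannot increase, as in phase retrieval [22]. Thus $\rho=(2K+1)(\rho_1+\kappa)$ suffices. ∎

Apply Theorem 4 to the process $X$ of Theorem 3(a), with both tolerances small. With probability tending to one, the complexity of the data lies below that of every member of a fixed number of FT, AAFT and IAAFT surrogates. This holds simultaneously for any fixed number of independent records. The rank-sum comparison of 100 records used in [4] then rejects linearity with probability tending to one.

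For FT surrogates, the filter of [4] already gives an explicit example. Let $X_t=0.8X_{t-1}-0.5X_{t-2}+\epsilon_t$. By Jensen's inequality, $m^2\ge\exp\int\ln f$. The right side is the ratio of innovation variance to process variance, $0.805/1.5$. The surrogates therefore have $\gamma_N>0.19$ with probability tending to one. With centred Bernoulli$(0.02)$ innovations, Lemma 3(b) gives $\Gamma(X)\le h_2(0.02)<0.15$ for the data.

## 4. Discussion

The spectrum constrains the complexity of a linear process from one side only. No positive complexity is too small for a linear process with a given spectrum. On the other side, a concentrated spectrum forces low complexity for every innovation law and every phase response. The Gaussian value lies between these limits and need not be close to either: Theorem 2 exceeds it by a factor $L^{1/6-o(1)}$.

The ceiling depends on linearity with a single noise source. To see this, drive the $L$-point moving average with symmetric unit-variance innovations that are nonzero with probability $p$. Add independent Gaussian measurement noise of variance $1/L$. The sum has $w\le4L^{-1/2}$, but its sign agrees with that of the noise except with probability at most $Lp$. Its complexity therefore tends to one as $p\to0$. Exceeding the ceiling excludes the model of Section 2.1, but it is not evidence of deterministic dynamics.

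All our results concern the limit of long records, and the constants have not been optimized. Theorem 1 is informative only for concentrated spectra. Theorem 4 does not cover IAAFT with an unlimited number of rounds, and we have not proved rejection for the particular log-normal innovations simulated in [4]. The order of $\Gamma_{\max}(f)$ for narrow-band auto-regressive spectra remains open. So does the best exponent in (9), which lies between $1/3$ and $2/3$ by Theorem 2.
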